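\documentclass[a4paper,11pt]{article}

\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\title{Joints of lines over division rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem*{xmp}{Example}
\newtheorem*{rmk}{Remark}
\newtheorem*{rmks}{Remarks}

\newcommand{\C}{\mathbb C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\length}{length}

\begin{document}

\maketitle

\begin{abstract}
The joints theorem says that $n$ lines in $d$-dimensional space over a field have $O(n^{d/(d-1)})$ joints.
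Its statement belongs to linear algebra and makes sense over any division ring, but its proofs use polynomials.
We show that the theorem is false over a division ring of characteristic zero in every dimension $d \geq 17$: the exponent $1+1/(d-1)$ must be raised at least to $1+c/\log d$.
This follows from an embedding theorem.
Every finite point-line geometry whose girth exceeds a constant times $\log d$ can be realized in a $d$-dimensional projective space over a division ring, with $O(d)$ of its lines in any hyperplane.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

\subsection*{Motivation}

Let $D$ be a division ring and $d \geq 2$.
A \emph{line} in $D^d$ is a set $v + wD$ with $w \neq 0$.
A \emph{joint} of a set of lines is a point that lies on $d$ of them with linearly independent directions.
When $D$ is commutative, joints are counted by the following result (see \cite{GK10} for $\mathbb R^3$, \cite{KSS10} and \cite{Qui10} for $\mathbb R^d$, and \cite{CI14} for arbitrary fields):

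\begin{thm}[Guth--Katz, Kaplan--Sharir--Shustin, Quilodr\'an] \label{classical}
If $D$ is a field, then $n$ lines in $D^d$ have at most $C_d\, n^{1+1/(d-1)}$ joints, where $C_d$ only depends on $d$.
\end{thm}

The proof considers a polynomial of least degree that vanishes at the joints.
Since the statement only involves linear subspaces, one may ask whether linear tools would suffice.
This problem was studied by Guth and Suk in \cite{GS15}.
They showed that the axioms of a matroid are too weak: in a simple matroid, $n$ lines can have $n^{2-\delta}$ points where three non-coplanar lines meet, for any $\delta > 0$.
Linear algebra, however, is much stronger than the matroid axioms.
It allows one to intersect and add subspaces at will, to use Desargues' theorem, and to perform Gaussian elimination.
All of this is available over a division ring, and the problem then takes a precise form:
\emph{does theorem \ref{classical} hold over every division ring?}

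The known results point to a positive answer.
If $D$ has finite dimension $m$ over its center $F$, then a line in $D^d$ is an $m$-flat in $F^{md}$, and the theorem of Tidor, Yu and Zhao on joints of flats (theorem 1.3 of \cite{TYZ22}) gives the exponent $1+1/(d-1)$ again.
Thus the theorem survives over the quaternions, for instance, although Pappus' theorem does not (see \cite{PS25} and \cite{Izo26} for recent work on configuration theorems over division rings).

We prove that the answer is negative.
Let $k = k(d)$ be the smallest integer such that
\begin{equation} \label{defk}
k \geq 8 \quad \text{and} \quad 3\,(3/2)^k \geq 4d.
\end{equation}

\begin{thm} \label{mainjoints}
For every $d \geq 17$, there exist a division ring $D$ of characteristic zero and a constant $a > 0$ such that, for all large $n$, some set of $n$ lines in $D^d$ has at least
\[
a\, n^{1+1/(2k-1)}
\]
joints.
Moreover $2k - 1 < d-1$, so that the joints theorem fails over $D$.
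\end{thm}

This will follow from a general existence theorem for configurations.

\begin{thm} \label{mainembed}
For every $d \geq 2$, there exists a division ring $D$ of characteristic zero with the following property.
Every finite bipartite graph of girth greater than $4k$ is the incidence graph of a set of points and a set of lines in $\mathbb P^d(D)$, such that no hyperplane contains $4d-3$ of the lines.
\end{thm}

Here is the scope of these statements.
\begin{enumerate}
\item For $d = 17$, our exponent is $16/15$ and the commutative one is $17/16$.
In general $k$ grows like $\log d$.
Hence configurations with a prescribed exponent exist in a dimension that is exponentially larger than over a field.
\item Theorem \ref{mainembed} puts no bound on the degrees of the graph.
The incidence equations may therefore outnumber the coordinates by an arbitrary factor.
\item We do not decide the question for $3 \leq d \leq 16$, nor in positive characteristic.
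\end{enumerate}

We do not solve the incidence equations.
We construct a function that prescribes the dimension of the solution space of every linear system one can write in terms of the configuration, and we obtain $D$ from this function by a theorem of Crawley-Boevey \cite{CB92}.
(The construction of division rings from rank functions goes back to Cohn, Malcolmson and Schofield; see \cite{Sch85}.)
A point, a line and the whole space should have vector dimensions $1$, $2$ and $d+1$, and we write
\begin{equation} \label{split}
(1,\, 2,\, d+1) = \left(1,\, \tfrac 74,\, \tfrac 74\right) + \left(0,\, \tfrac 14,\, d - \tfrac 34\right).
\end{equation}
In the first summand every line is the whole space, and in the second one the points are zero.
In both cases the incidence conditions are void, and there is an explicit generic dimension function.
The sum $h$ of these two functions takes fractional values.
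The main step is to replace $h$ by a smaller function with \emph{integer} values, without changing the dimensions $1$, $2$ and $d+1$.
This is possible when the linear relations carried by different lines are almost independent, and we deduce that from the girth.

\subsection*{Description}

The first two sections deal with complex block matrices supported on a bipartite graph.
In section \ref{secmetric}, we choose Hermitian metrics that put such a matrix in a balanced position.
Scaling a matrix in order to bound its rank from its support is an idea of Codenotti, Pudl\'ak and Resta (\cite{CPR00}, \cite{Pud02}), developed in \cite{BDWY11} and extended to block matrices in \cite{DGOS18}.
We need a nonlinear variant, which we obtain by a minimization of Kempf--Ness type, as in \cite{Kin94}.
In section \ref{secgirth}, we show that a vector in the kernel of a balanced matrix grows exponentially along a tree.
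It follows that the relative dimension of the kernel is exponentially small in the girth.
This rate is the source of the logarithm in our theorems.

The next two sections are algebraic.
In section \ref{sectorsion}, we view a geometry as a partially ordered set, define $h$ on its representations, and compare $h$ with an integral Euler characteristic.
In section \ref{seccharacter}, we use this comparison to build the integer valued function.

Section \ref{secembed} turns this function into a configuration and proves theorem \ref{mainembed}.
The last section applies it to a random geometry and proves theorem \ref{mainjoints}.

\subsection*{Notations}

We fix an integer $d \geq 2$, define $k$ by \eqref{defk}, and set
\[
\varepsilon := \Big(\sum_{t=0}^k (3/2)^t\Big)^{-1} = \frac 1{3(3/2)^k - 2}.
\]
The two conditions in \eqref{defk} give
\begin{equation} \label{epsbounds}
\varepsilon < \frac 1{74} \quad \text{and} \quad \varepsilon < \frac 1{4d-3}.
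\end{equation}

A \emph{geometry} is a finite simple bipartite graph with vertex classes $\cP$ and $\cL$.
The letter $p$ always denotes an element of $\cP$, called a \emph{point}, and the letter $\ell$ an element of $\cL$, called a \emph{line}.
We write $p \sim \ell$ or $\ell \sim p$ when they are adjacent.
The \emph{girth} is the least length of a cycle in the graph, and is infinite for a forest.

An \emph{embedding} of a geometry in $\mathbb P^d(D)$ consists of distinct one-dimensional subspaces $V_p$ and distinct two-dimensional subspaces $V_\ell$ of the right vector space $D^{d+1}$, such that $V_p \subset V_\ell$ if and only if $p \sim \ell$.
It is \emph{nondegenerate} if any $4d-3$ distinct subspaces $V_\ell$ span $D^{d+1}$.

Unless otherwise stated, vector spaces are complex and finite dimensional.
Inequalities between Hermitian operators are meant in the sense of quadratic forms.

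\section{Balanced metrics} \label{secmetric}

In this section we fix a geometry, with no condition on its girth.

\begin{dfn}
A \emph{system} consists of vector spaces $Y_\ell$ and $B_p$, and linear maps $N_{p\ell} : Y_\ell \to B_p$ for $p \sim \ell$.
We write $Y := \bigoplus Y_\ell$ and $B := \bigoplus B_p$, and denote by $N : Y \to B$ the map with blocks $N_{p\ell}$, the other blocks being zero.
A \emph{subsystem} $(Y',B')$ is given by subspaces $Y'_\ell \subset Y_\ell$ and $B'_p \subset B_p$ such that $N_{p\ell}(Y'_\ell) \subset B'_p$.
The system is
\begin{enumerate}
\item \emph{expanding} if $\dim B' \geq \frac 85 \dim Y'$ for every subsystem,
\item \emph{stable of slope $\mu$} if $Y \neq 0$, $\dim B = \mu \dim Y$, and $\dim B' > \mu \dim Y'$ for every nonzero proper subsystem.
\end{enumerate}
\end{dfn}

\begin{lem} \label{devissage}
An expanding system with $Y \neq 0$ has a stable subsystem of slope $\mu \geq 8/5$ such that the quotient system is expanding.
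\end{lem}

\begin{proof}
Let $\mu$ be the least value of $\dim B'/\dim Y'$ over the subsystems with $Y' \neq 0$.
Among the subsystems that attain it, choose $(Y',B')$ with $\dim Y'$ minimal.
It is stable of slope $\mu \geq 8/5$.
If a subsystem $(Y'',B'')$ contains it, then $\dim B'' \geq \mu \dim Y''$, and therefore $\dim (B''/B') \geq \mu \dim (Y''/Y')$.
\end{proof}

Suppose that all $Y_\ell$ and $B_p$ carry Hermitian metrics and that $\|N_{p\ell}\| < 1$ for all $p \sim \ell$.
We then have positive semidefinite operators
\[
T_{p\ell} := (1 - N_{p\ell}^*N_{p\ell})^{-1} - 1 \ \text{ on } Y_\ell
\quad \text{and} \quad
T'_{p\ell} := (1 - N_{p\ell}N_{p\ell}^*)^{-1} - 1 \ \text{ on } B_p.
\]
They have the same nonzero eigenvalues, and
\begin{equation} \label{intertwine}
N_{p\ell}T_{p\ell} = T'_{p\ell}N_{p\ell}, \quad
N_{p\ell}^*N_{p\ell} = T_{p\ell}(1+T_{p\ell})^{-1}, \quad
N_{p\ell}N_{p\ell}^* = T'_{p\ell}(1+T'_{p\ell})^{-1}.
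\end{equation}

\begin{prop} \label{balance}
Consider a stable system of slope $\mu > 0$ and a real number $c > 0$.
There exist Hermitian metrics on the $Y_\ell$ and the $B_p$ such that $\|N_{p\ell}\| < 1$ for all $p \sim \ell$, and
\[
\sum_{p \sim \ell} T_{p\ell} = c \ \text{ for every } \ell,
\qquad
\sum_{\ell \sim p} T'_{p\ell} = c/\mu \ \text{ for every } p.
\]
\end{prop}

\begin{proof}
Start with arbitrary metrics.
For $g \in \prod \mathrm{GL}(Y_\ell) \times \prod \mathrm{GL}(B_p)$, set
\[
N^g_{p\ell} := g_pN_{p\ell}g_\ell^{-1}
\quad \text{and} \quad
\lambda(g) := \sum_\ell \log|\det g_\ell| - \frac 1\mu \sum_p \log|\det g_p|.
\]
Let $\Omega$ be the open set where all $\|N^g_{p\ell}\| < 1$.
It is not empty, since we may take the $g_\ell$ to be large scalars.
We will minimize on $\Omega$ the function
\[
\Psi(g) := 2c\,\lambda(g) - \sum_{p \sim \ell} \log\det\big(1 - (N^g_{p\ell})^*N^g_{p\ell}\big).
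\]
Both $\Omega$ and $\Psi$ are unchanged when $g$ is multiplied on the left by a unitary element, or by a nonzero scalar (because $\dim B = \mu \dim Y$).
We may thus restrict to $g = e^H$, where $H$ is a block diagonal Hermitian operator of trace zero on $Y \oplus B$.

We claim that $H$ stays bounded when $e^H \in \Omega$ and $\lambda(e^H)$ is bounded from above.
Otherwise, take a sequence $H_n$ of such operators with $\|H_n\| \to \infty$.
Choose orthonormal eigenbases $(e_{i,n})_i$ compatible with the blocks, with eigenvalues $\eta_{i,n}$.
After passing to a subsequence, we have $e_{i,n} \to e_i$ and $\eta_{i,n}/\|H_n\| \to \eta_i$.
The $\eta_i$ have sum zero and largest absolute value $1$, so they are not all equal.
For $e_{i,n} \in Y$ and $e_{j,n} \in B$, the condition $e^{H_n} \in \Omega$ gives
\[
e^{\eta_{j,n} - \eta_{i,n}}\, |\langle Ne_{i,n}, e_{j,n}\rangle| \leq 1.
\]
Hence $\langle Ne_i, e_j\rangle = 0$ when $\eta_j > \eta_i$.
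For each real $t$, the $e_i$ with $\eta_i \leq t$ therefore span a subsystem $(Y^t, B^t)$.
It is nonzero and proper for $t$ in some interval of positive length.
By stability,
\[
\lim_n \frac{\lambda(e^{H_n})}{\|H_n\|}
= \sum_{e_i \in Y} \eta_i - \frac 1\mu \sum_{e_j \in B} \eta_j
= \int_{-1}^{1} \Big(\frac{\dim B^t}\mu - \dim Y^t\Big)\, dt > 0.
\]
This contradicts the upper bound on $\lambda(e^{H_n})$ and proves the claim.

Each term $-\log\det$ in $\Psi$ is nonnegative, and tends to infinity when the norm of the corresponding block tends to $1$.
Together with the claim, this shows that the sublevel sets of $H \mapsto \Psi(e^H)$ are compact.
So $\Psi$ attains its minimum.
After changing the metrics, we may assume that it does so at $g = 1$.

Let $H$ be a Hermitian operator on one space $Y_\ell$, extended by zero.
The derivative of $\Psi(e^{tH})$ at $t = 0$ is
\[
2c \tr(H) - 2\sum_{p \sim \ell} \tr(T_{p\ell}H).
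\]
It vanishes for all $H$, which is the first identity.
For $H$ on one space $B_p$, we use $\det(1 - A^*A) = \det(1 - AA^*)$ and find the derivative
\[
-2(c/\mu) \tr(H) + 2\sum_{\ell \sim p} \tr(T'_{p\ell}H).
\]
This gives the second identity.
\end{proof}

\begin{rmk}
The usual scaling balances the operators $N_{p\ell}^*N_{p\ell}$.
Ours gives extra weight to the large singular values, and this is used in lemma \ref{growth}.
\end{rmk}

\section{Kernels and girth} \label{secgirth}

From now on, and up to the end of section \ref{seccharacter}, we fix a geometry of girth greater than $4k$.

\begin{thm} \label{kernel}
For every expanding system, we have $\dim \ker N \leq \varepsilon \dim Y$.
\end{thm}

\begin{proof}
The dimension of $\ker N$ is at most the sum of the corresponding dimensions for a subsystem and its quotient.
By lemma \ref{devissage} and induction on $\dim Y$, we may assume that the system is stable of slope $\mu \geq 8/5$.
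We apply proposition \ref{balance} with $c := 8/3$.
Since $c/\mu \leq 5/3 = c-1$, we obtain
\begin{equation} \label{balanced}
\sum_{p \sim \ell} T_{p\ell} = c \quad \text{and} \quad \sum_{\ell \sim p} T'_{p\ell} \leq c-1.
\end{equation}
Let $y = (y_\ell) \in \ker N$.
For $p \sim \ell$, put
\[
a_{p\ell} := \langle T_{p\ell}\,y_\ell, y_\ell\rangle
\quad \text{and} \quad
b_{p\ell} := \langle (c - T_{p\ell})y_\ell, y_\ell\rangle = \sum_{p' \sim \ell,\ p' \neq p} a_{p'\ell}.
\]
Lemma \ref{growth} below states that
\begin{equation} \label{step}
\sum_{\ell' \sim p,\ \ell' \neq \ell} b_{p\ell'} \geq \frac 32\, a_{p\ell}.
\end{equation}

Fix a line $\ell_0$ and measure distances in the graph from $\ell_0$.
By the assumption on the girth, a vertex at distance $r$, with $1 \leq r \leq 2k$, has exactly one neighbor at distance $r-1$.
Its other neighbors are at distance $r+1$.
For $0 \leq t \leq k$, let $A_t$ be the sum of the $a_{p\ell}$ with $\ell$ at distance $2t$ and $p$ at distance $2t+1$.
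Then
\[
A_0 = c\,\|y_{\ell_0}\|^2
\quad \text{and} \quad
A_t \leq c \sum_{\mathrm{dist}(\ell) = 2t} \|y_\ell\|^2.
\]
For $t < k$, the number $A_{t+1}$ is also the sum of the $b_{p\ell'}$ with $p$ at distance $2t+1$ and $\ell'$ at distance $2t+2$.
Thus \eqref{step} gives $A_{t+1} \geq \frac 32 A_t$.
Summing over $t$, we find
\[
\|y_{\ell_0}\|^2 \leq \varepsilon\, \|y\|^2.
\]

Let $\Pi$ and $\Pi_\ell$ be the orthogonal projections of $Y$ onto $\ker N$ and $Y_\ell$.
We have shown that $\|\Pi_\ell \Pi \Pi_\ell\| = \|\Pi_\ell \Pi\|^2 \leq \varepsilon$ for every $\ell$.
Hence
\[
\dim \ker N = \sum_\ell \tr(\Pi_\ell \Pi \Pi_\ell) \leq \varepsilon \dim Y. \qedhere
\]
\end{proof}

\begin{lem} \label{growth}
If \eqref{balanced} holds with $c = 8/3$, then \eqref{step} holds for all $y \in \ker N$ and all $p \sim \ell$.
\end{lem}

\begin{proof}
By \eqref{balanced}, the eigenvalues of all the operators $T_{p\ell}$ and $T'_{p\ell}$ lie in $[0, c-1]$.
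For $x$ in this interval, we have
\begin{equation} \label{scalar}
(1+x)(c-x) \geq c \quad \text{and} \quad (1+x)(c-1-x) \leq c^2/4.
\end{equation}
All sums below run over the lines $\ell' \sim p$ with $\ell' \neq \ell$.
Set $\varphi := N_{p\ell}(1 + T_{p\ell})y_\ell \in B_p$.
By \eqref{intertwine}, and because $Ny = 0$,
\[
a_{p\ell} = \langle N_{p\ell}\,y_\ell, \varphi\rangle = -\sum \langle y_{\ell'}, N_{p\ell'}^*\varphi\rangle.
\]
The Cauchy--Schwarz inequality gives
\[
a_{p\ell}^2 \leq \Big(\sum b_{p\ell'}\Big) \Big(\sum \big\langle N_{p\ell'}(c - T_{p\ell'})^{-1}N_{p\ell'}^*\varphi, \varphi\big\rangle\Big).
\]
By \eqref{intertwine} and the first inequality in \eqref{scalar},
\[
N_{p\ell'}(c - T_{p\ell'})^{-1}N_{p\ell'}^* = T'_{p\ell'}(1 + T'_{p\ell'})^{-1}(c - T'_{p\ell'})^{-1} \leq \frac 1c\, T'_{p\ell'}.
\]
Using \eqref{balanced}, we see that the second factor is at most
\[
\frac 1c \big\langle (c - 1 - T'_{p\ell})\varphi, \varphi\big\rangle
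= \frac 1c \big\langle (c - 1 - T_{p\ell})(1 + T_{p\ell})T_{p\ell}\,y_\ell, y_\ell\big\rangle
\leq \frac c4\, a_{p\ell},
\]
where the last step is the second inequality in \eqref{scalar}.
Since $c/4 = 2/3$ and the $b_{p\ell'}$ are nonnegative, \eqref{step} follows.
\end{proof}

We will apply the theorem to spaces of linear relations, in the following form.

\begin{prop} \label{relations}
Let $B_p$ be vector spaces, $\pi_p$ the projections of $\bigoplus B_p$, and $C \subset \bigoplus B_p$ a subspace such that
\begin{equation} \label{wide}
\sum_p \dim \pi_p(W) \geq \frac 74 \dim W \quad \text{for every subspace } W \subset C.
\end{equation}
Set $C_\ell := C \cap \bigoplus_{p \sim \ell} B_p$.
Then
\[
\dim C \geq (1 - \varepsilon) \sum_\ell \dim C_\ell.
\]
\end{prop}

\begin{proof}
Consider the system with $Y_\ell := C_\ell$ and $N_{p\ell} := \pi_p$.
The image of $N$ is $\sum C_\ell \subset C$.
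By theorem \ref{kernel}, it is enough to show that this system is expanding.

Suppose that it is not.
Then there are subspaces $Y'_\ell \subset C_\ell$ such that, with $m := \sum \dim Y'_\ell$ and $W := \sum Y'_\ell \subset C$,
\[
\sum_p \dim \pi_p(W) < \frac 85\, m.
\]
We choose them with $m$ minimal.
By \eqref{wide}, we have $\dim W < \frac{32}{35}m$.

In particular, there is a relation $\sum y_\ell = 0$ with $y_\ell \in Y'_\ell$ not all zero.
Consider the subgraph formed by the edges $p \sim \ell$ with $\pi_p(y_\ell) \neq 0$.
Each of its points has degree at least two because of the relation.
Each of its lines has degree at least two, by \eqref{wide} applied to $\C y_\ell$.
So this subgraph contains a cycle, and the cycle passes through more than $2k$ lines.
It follows that $m \geq 2k+1 \geq 17$.

Now replace one nonzero $Y'_\ell$ by a subspace of codimension one.
By minimality of $m$, the resulting system, with the same $B_p$, is expanding.
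Theorem \ref{kernel} and \eqref{epsbounds} give
\[
\dim W \geq (1 - \varepsilon)(m-1) \geq \frac{73}{74} \cdot \frac{16}{17}\, m > \frac{32}{35}\, m,
\]
a contradiction.
\end{proof}

\section{Torsion representations} \label{sectorsion}

We order the set $\cP \sqcup \cL \sqcup \{\infty\}$ by declaring that $p < \ell$ when $p \sim \ell$, and that $\infty$ is the largest element.

\begin{dfn}
A \emph{representation} $X$ is a functor from this ordered set to vector spaces.
Thus it consists of spaces $X_p$, $X_\ell$, $X_\infty$ and of compatible linear maps $X_u \to X_v$ for $u < v$.
\end{dfn}

The maps are not required to be injective.
Representations are the finite dimensional modules over a finite dimensional algebra $\Lambda$, the incidence algebra of the ordered set.
We will use three functions, each additive on short exact sequences:
\begin{align*}
\theta(X) &:= (d+1)\dim X_\infty - d\sum_p \dim X_p - (d-1)\sum_\ell \Big(\dim X_\ell - \sum_{p \sim \ell} \dim X_p\Big), \\
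\theta_1(X) &:= \tfrac 74 \dim X_\infty - \tfrac 34 \sum_p \dim X_p, \\
\theta_2(X) &:= \left(d - \tfrac 34\right) \dim X_\infty - (d-1) \sum_\ell \dim X_\ell.
\end{align*}
The integer $\theta(X)$ is the expected dimension of the space of morphisms from $X$ to a configuration in $\mathbb P^d$.
The other two functions correspond to the two summands in \eqref{split}.

\begin{dfn}
Let $h_1(X)$ be the maximum of $\theta_1$ over all quotients of $X$.
Let $h_2(X)$ be the maximum of $\theta_2$ over the quotients of $X$ that vanish at every point $p$.
We set $h := h_1 + h_2$.
\end{dfn}

These definitions are modeled on the formula of \cite{CB96} for morphisms to a general representation of a quiver, but we will not use that formula.
Both $h_1$ and $h_2$ are nonnegative.
For a subspace $W \subset X_\infty$, let $r_u(W)$ be the rank of the map $X_u \to X_\infty/W$.
Among the quotients of $X$ with value $X_\infty/W$ at $\infty$, the smallest one is formed by the images of these maps.
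Therefore
\begin{align}
h_1(X) &= \max_W \Big(\tfrac 74\, r_\infty(W) - \tfrac 34 \sum_p r_p(W)\Big), \label{hone} \\
h_2(X) &= \max_{W \,:\, \text{all } r_p(W) = 0} \Big(\left(d - \tfrac 34\right) r_\infty(W) - (d-1)\sum_\ell r_\ell(W)\Big). \label{htwo}
\end{align}

\begin{lem} \label{hsub}
If $X \to Y \to Z \to 0$ is an exact sequence of representations, then
\[
h(Z) \leq h(Y) \leq h(X) + h(Z).
\]
\end{lem}

\begin{proof}
We check this for $h_1$ and $h_2$ separately.
The first inequality holds because a quotient of $Z$ is a quotient of $Y$.
For the second one, let $Y'$ be a quotient of $Y$ and $X'$ the image of $X$ in $Y'$.
Then $X'$ is a quotient of $X$ and $Y'/X'$ is a quotient of $Z$.
Both vanish at the points if $Y'$ does.
We conclude by additivity of $\theta_1$ and $\theta_2$.
\end{proof}

\begin{dfn}
A representation $X$ is \emph{torsion} if $h(X) = 0$.
It is \emph{torsion free} if it has no nonzero torsion subrepresentation.
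\end{dfn}

By lemma \ref{hsub}, quotients and extensions of torsion representations are torsion.
Hence every representation has a largest torsion subrepresentation, and the quotient by it is torsion free.
Subrepresentations and finite direct sums of torsion free representations are torsion free.

\begin{xmp}
\begin{enumerate}
\item A representation with $X_\infty = 0$ is torsion.
\item For an element $u$ of the ordered set, let $E_u$ be the representation with value $\C$ at all $v \geq u$, value zero elsewhere, and identity maps.
Then $\Hom(E_u, X) = X_u$.
A nonzero subrepresentation of $E_u$ has value $\C$ at $\infty$ and is nonzero at no more than one point, so it has $\theta_1 \geq 1$.
Thus $E_u$ is torsion free.
The pair $(h_1, h_2)$ takes the values $(1,0)$, $(\frac 74, \frac 14)$ and $(\frac 74, d - \frac 34)$ on $E_p$, $E_\ell$ and $E_\infty$, and we find
\begin{equation} \label{values}
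\theta(E_p) = h(E_p) = 1, \quad \theta(E_\ell) = h(E_\ell) = 2, \quad \theta(E_\infty) = h(E_\infty) = d+1.
\end{equation}
\end{enumerate}
\end{xmp}

\begin{lem} \label{tfree}
Let $Q$ be a torsion free representation.
Then all the maps $Q_u \to Q_\infty$ are injective, and the kernel $C$ of $\bigoplus_p Q_p \to Q_\infty$ satisfies \eqref{wide}.
\end{lem}

\begin{proof}
The kernels of the maps $Q_u \to Q_\infty$ form a subrepresentation that vanishes at $\infty$.
It is torsion, and hence zero.
We may therefore view each $Q_u$ as a subspace of $Q_\infty$.

Any family of subspaces $X_p \subset Q_p$ generates a subrepresentation $X$, with $X_\ell = \sum_{p \sim \ell} X_p$ and $X_\infty = \sum_p X_p$.
We claim that $\theta_1(X) \geq 0$ for all such $X$.
To see this, choose $X$ of this form with $\theta_1(X)$ minimal.
Given a subspace $W \subset X_\infty$, let $X'$ be generated by the spaces $X_p \cap W$.
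Since $X'_\infty \subset W$, we have
\[
\tfrac 74 \dim (X_\infty/W) - \tfrac 34 \sum_p \dim \big(X_p/(X_p \cap W)\big) \leq \theta_1(X) - \theta_1(X') \leq 0.
\]
So $h_1(X) = 0$ by \eqref{hone}.
Also $h_2(X) = 0$, since $X$ is generated at the points.
Thus $X$ is torsion, hence zero, and the minimum of $\theta_1$ is zero.

Now let $W$ be a subspace of $C$ and take $X_p := \pi_p(W)$.
The surjection $\bigoplus X_p \to X_\infty$ kills $W$, so that $\dim X_\infty \leq \sum \dim X_p - \dim W$.
It follows that
\[
0 \leq \theta_1(X) \leq \sum_p \dim \pi_p(W) - \tfrac 74 \dim W. \qedhere
\]
\end{proof}

The next proposition is the only place where we use section \ref{secgirth}.

\begin{prop} \label{compare}
If $Q$ is torsion free, then $\theta(Q) \leq h(Q)$.
The inequality is strict if $Q_p \cap Q_\ell \neq 0$ for some point $p$ and some line $\ell$ that are not incident.
\end{prop}

\begin{proof}
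Let $C$ be as in lemma \ref{tfree} and $C_\ell := C \cap \bigoplus_{p \sim \ell} Q_p$.
Let $\overline Q$ be the quotient of $Q$ by the subrepresentation generated by all the $Q_p$.
We have
\begin{align*}
\dim \overline Q_\infty &= \dim Q_\infty - \sum_p \dim Q_p + \dim C, \\
\dim \overline Q_\ell &= \dim Q_\ell - \sum_{p \sim \ell} \dim Q_p + \dim C_\ell.
\end{align*}
Substituting in the definitions, we obtain
\[
\theta(Q) = \theta_1(Q) + \theta_2(\overline Q) - \delta,
\quad \text{where} \quad
\delta := \left(d - \tfrac 34\right)\dim C - (d-1)\sum_\ell \dim C_\ell.
\]
By definition, $\theta_1(Q) \leq h_1(Q)$ and $\theta_2(\overline Q) \leq h_2(Q)$.
By \eqref{epsbounds},
\[
\frac{d-1}{d - 3/4} = 1 - \frac 1{4d-3} < 1 - \varepsilon.
\]
So lemma \ref{tfree} and proposition \ref{relations} show that $\delta > 0$ if $C \neq 0$.
If $C = 0$, then $\delta = 0$.
This proves the first assertion, and also the second one when $C \neq 0$.

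Assume finally that $C = 0$, and that $v$ is a nonzero vector in $Q_p \cap Q_\ell$ with $p$ and $\ell$ not incident.
The spaces $Q_{p'}$ are independent, so $v \notin \sum_{p' \sim \ell} Q_{p'}$.
The class of $v$ is therefore a nonzero element in the kernel of $\overline Q_\ell \to \overline Q_\infty$.
It spans a subrepresentation of $\overline Q$ supported at $\ell$.
Passing to the quotient increases $\theta_2$ by $d-1 > 0$, and hence $\theta_2(\overline Q) < h_2(Q)$.
\end{proof}

\section{An integral character} \label{seccharacter}

We keep the notations of the previous section.

\begin{dfn}
A \emph{character} is a function $\rho$ from isomorphism classes of representations to nonnegative integers such that
\begin{enumerate}
\item $\rho(X \oplus Y) = \rho(X) + \rho(Y)$,
\item $\rho(Z) \leq \rho(Y) \leq \rho(X) + \rho(Z)$ for every exact sequence $X \to Y \to Z \to 0$.
\end{enumerate}
\end{dfn}

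A morphism $X \to Q$ will be called \emph{admissible} if $Q$ is torsion free and the cokernel is torsion.
For such a morphism, proposition \ref{compare} and lemma \ref{hsub} give
\begin{equation} \label{chain}
\theta(Q) \leq h(Q) \leq h(X).
\end{equation}
Since $X \to 0$ is admissible and $\theta$ takes integer values, we may define
\[
\rho(X) := \max \{\theta(Q) \ :\ X \to Q \text{ is admissible}\} \in \mathbb Z_{\geq 0}.
\]

\begin{thm} \label{character}
The function $\rho$ is a character.
It satisfies $\rho \leq h$ and
\[
\rho(E_p) = 1, \quad \rho(E_\ell) = 2, \quad \rho(E_\infty) = d+1.
\]
\end{thm}

\begin{proof}
The bound $\rho \leq h$ is \eqref{chain}.
The identity of $E_u$ is admissible, so that $\theta(E_u) \leq \rho(E_u) \leq h(E_u)$.
The three values then follow from \eqref{values}.

Let $X \to Y \to Z \to 0$ be exact.
If $Z \to Q$ is admissible, then so is the composite $Y \to Q$, whence $\rho(Z) \leq \rho(Y)$.
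Now let $Y \to Q$ be admissible and let $X' \subset Q$ be the image of $X$.
Define $Q' \subset Q$ by requiring that $Q'/X'$ be the largest torsion subrepresentation of $Q/X'$.
Then $X \to Q'$ is admissible.
Moreover, $Q/Q'$ is torsion free and $Y \to Q/Q'$ factors through $Z$.
The cokernel of $Z \to Q/Q'$ is a quotient of the cokernel of $Y \to Q$, so this morphism is admissible too.
Hence
\[
\theta(Q) = \theta(Q') + \theta(Q/Q') \leq \rho(X) + \rho(Z),
\]
and $\rho(Y) \leq \rho(X) + \rho(Z)$.

In particular, $\rho(X \oplus Y) \leq \rho(X) + \rho(Y)$ for all $X$ and $Y$.
The reverse inequality holds because a direct sum of two admissible morphisms is admissible.
\end{proof}

Characters are defined in the same way on the finitely presented modules over any ring.
A module is \emph{endofinite} if it has finite length over its endomorphism ring.
We use the following result from section 5 of \cite{CB92} (see also theorem 2.1 of \cite{BK17}).

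\begin{thm}[Crawley-Boevey] \label{CB}
Every character on the finitely presented modules over a ring is a finite sum of functions of the form
\[
X \mapsto \length_{\End(M)} \Hom(X, M),
\]
where $M$ is an indecomposable endofinite module.
\end{thm}

\begin{cor} \label{module}
There exist a $\C$-algebra $S$ and a $\Lambda$-module $M$, possibly of infinite dimension, with an action of $S$ by endomorphisms, such that
\[
\length_S \Hom(X, M) = \rho(X)
\]
for every representation $X$.
\end{cor}

\begin{proof}
Apply theorem \ref{CB} to $\rho$.
Take for $M$ the direct sum of the modules that occur, and for $S$ the product of their endomorphism rings, both with multiplicities.
\end{proof}

\section{Projective embeddings} \label{secembed}

We now read off a configuration from the module $M$.

\begin{prop} \label{oneembed}
Every geometry of girth greater than $4k$ has a nondegenerate embedding in $\mathbb P^d(D)$, for some division ring $D$ of characteristic zero.
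\end{prop}

\begin{proof}
We first enlarge the geometry.
Add isolated lines until there are at least $4d-3$ lines, and attach three new points of degree one to each line.
Then add one more line, incident to exactly one point of each connected component and to three new points.
No cycle is created, and the original geometry is an induced subgraph.
We may thus assume that the geometry is connected, that it has at least $4d-3$ lines, and that every line has at least three points.

Take $S$ and $M$ as in corollary \ref{module}.
By theorem \ref{character}, the $S$-modules $M_p$, $M_\ell$ and $M_\infty$ have lengths $1$, $2$ and $d+1$.
The kernel of $M_u \to M_\infty$ is $\Hom(E_u/E_\infty, M)$.
It is zero because $E_u/E_\infty$ is torsion and $\rho \leq h$.
We can therefore view all the $M_u$ as submodules of $M_\infty$, with $M_p \subset M_\ell$ when $p \sim \ell$.

For two elements $u$ and $v$, let $E_{u,v}$ be the cokernel of the antidiagonal map $E_\infty \to E_u \oplus E_v$.
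Its value at $\infty$ has dimension one, its values at $u$ and at $v$ both map onto it, and
\[
\Hom(E_{u,v}, M) = M_u \cap M_v.
\]

\emph{Distinct points stay distinct.}
If $p \neq p'$, then \eqref{hone} and \eqref{htwo} give $h(E_{p,p'}) = \frac 74 - 2 \cdot \frac 34 = \frac 14$.
Since $\rho$ is an integer, we get $\rho(E_{p,p'}) = 0$, that is, $M_p \cap M_{p'} = 0$.

\emph{No incidence is created.}
Suppose that $p$ and $\ell$ are not incident.
The same formulas give $h(E_{p,\ell}) = 1$.
Let $E_{p,\ell} \to Q$ be admissible with $Q \neq 0$.
This morphism is nonzero, since otherwise $Q$ would be torsion.
By lemma \ref{tfree}, it is nonzero at $\infty$, so that $Q_p \cap Q_\ell \neq 0$.
Proposition \ref{compare} and \eqref{chain} then give $\theta(Q) < h(Q) \leq 1$.
Hence $\rho(E_{p,\ell}) = 0$ and $M_p \cap M_\ell = 0$.
Two lines share at most one point and each has at least three, so it also follows that the $M_\ell$ are distinct.

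\emph{Any $4d-3$ lines span.}
Let $\ell_1, \dots, \ell_m$ be distinct lines with $m = 4d-3$, and let $X$ be the cokernel of the diagonal map $E_\infty \to \bigoplus E_{\ell_i}$.
Then $\Hom(X, M)$ is the kernel of the sum map $\bigoplus M_{\ell_i} \to M_\infty$.
The representation $X$ vanishes at the points and $\dim X_\infty = 4d-4$, so $h_1(X) = 7(d-1)$.
The images of the $X_{\ell_i}$ are generated by vectors that span $X_\infty$ and have sum zero.
In a quotient of $X_\infty$ of dimension $t \geq 1$, at least $t+1$ of these vectors are therefore nonzero.
Since
\[
\left(d - \tfrac 34\right)t - (d-1)(t+1) = \tfrac t4 - (d-1) \leq 0,
\]
we have $h_2(X) = 0$.
Thus
\[
\length \sum_i M_{\ell_i} = 2m - \rho(X) \geq 2(4d-3) - 7(d-1) = d+1,
\]
and $\sum M_{\ell_i} = M_\infty$.

\emph{Coordinates.}
If $p, p', p''$ are three distinct points of a line $\ell$, then
\[
M_\ell = M_p \oplus M_{p''} = M_{p'} \oplus M_{p''},
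\]
and so $M_p \simeq M_{p'}$.
By connectedness, all the $M_p$ are isomorphic to a single simple $S$-module $P$.
The module $M_\infty$ is the sum of the $M_\ell$, hence of the $M_p$, and therefore $M_\infty \simeq P^{d+1}$.
By Schur's lemma, the $\C$-algebra $D := \End_S(P)$ is a division ring.
The map $U \mapsto \Hom_S(P, U)$ is an isomorphism from the lattice of submodules of $M_\infty$ onto the lattice of subspaces of the right vector space $\Hom_S(P, M_\infty) \simeq D^{d+1}$, and it turns length into dimension.
The images of the $M_p$ and the $M_\ell$ form the required embedding.
\end{proof}

The following is a restatement of theorem \ref{mainembed}.

\begin{thm} \label{allembed}
There exists a division ring $D$ of characteristic zero such that every geometry of girth greater than $4k$ has a nondegenerate embedding in $\mathbb P^d(D)$.
\end{thm}

\begin{proof}
Enumerate these geometries up to isomorphism.
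Let $D_n$ be given by proposition \ref{oneembed} for the disjoint union of the first $n$ of them, and let $D$ be an ultraproduct of the $D_n$ along a nonprincipal ultrafilter.
It is a division ring of characteristic zero.
For a fixed geometry, a nondegenerate embedding is given by finitely many vectors subject to finitely many conditions of linear dependence or independence.
Its existence is therefore a first order property of the division ring.
This property holds for all but finitely many $D_n$, and hence for $D$ by {\L}o\'s's theorem.
\end{proof}

\begin{rmk}
The theorem already separates $D$ from $\C$ when $d = 2$.
By \cite{APPRS05}, there is a $\delta > 0$ such that, among $n$ points and $n$ lines of the complex plane with $n$ large, one can find at least $\delta n$ points and $\delta n$ lines with no incidence between them.
No such $\delta$ exists for $\mathbb P^2(D)$.
Indeed, one can embed the bipartite Ramanujan graphs of large degree $r$ and large girth from \cite{LPS88}.
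By the expander mixing lemma, they have an edge between any two such sets as soon as $\delta r > 2\sqrt r$.
\end{rmk}

\section{Joints} \label{secjoints}

It remains to find geometries of large girth with many points of degree $4d-3$.
We use the deletion argument of Erd\H os and Hajnal \cite{EH66}.

\begin{lem} \label{random}
There exists $a > 0$ such that, for all large $n$, there is a geometry of girth greater than $4k$ with $n$ lines and at least $a\,n^{1+1/(2k-1)}$ points, each of degree $4d-3$.
\end{lem}

\begin{proof}
Put $\Delta := 4d-3$,
\[
m := \Big\lfloor \frac n{\Delta^2} \Big(\frac n{4\Delta^2}\Big)^{1/(2k-1)} \Big\rfloor
\quad \text{and} \quad
x := \frac{\Delta^2 m}n.
\]
Then $x^{2k-1} \leq n/(4\Delta^2)$, and $x \geq 2$ when $n$ is large.
Take $n$ lines and $m$ points, and join each point to a uniformly random set of $\Delta$ lines, independently.
A given point is joined to two given lines with probability at most $(\Delta/n)^2$.
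The expected number of cycles of length $2t$ is therefore at most $m^tn^t(\Delta/n)^{2t} = x^t$.
The expected number of cycles of length at most $4k$ is at most
\[
\sum_{t=2}^{2k} x^t \leq 2x^{2k} \leq \frac{xn}{2\Delta^2} = \frac m2.
\]
Choose an outcome with at most $m/2$ such cycles, and delete one point from each of them.
At least $m/2$ points remain.
\end{proof}

We can now prove theorem \ref{mainjoints}.

\begin{thm}[Failure of the joints theorem]
Let $D$ be as in theorem \ref{allembed} and $a$ as in lemma \ref{random}.
For all large $n$, there are $n$ lines in $D^d$ with at least $a\,n^{1+1/(2k-1)}$ joints.
If $d \geq 17$, this exponent is larger than $1 + 1/(d-1)$.
\end{thm}

\begin{proof}
Choose a nondegenerate embedding of the geometry of lemma \ref{random}.
Since $D$ is infinite, the dual of $D^{d+1}$ is not a finite union of proper subspaces.
Hence there is a hyperplane $H \subset D^{d+1}$ that contains none of the $V_p$ and none of the $V_\ell$.
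In the affine space $\mathbb P^d(D) \setminus \mathbb P(H) \simeq D^d$, we obtain $n$ distinct lines, with directions $V_\ell \cap H$, and at least $a\,n^{1+1/(2k-1)}$ distinct points.

Let $p$ be a point of the geometry.
For $\ell \sim p$, we have $V_\ell = V_p \oplus (V_\ell \cap H)$.
These $4d-3$ subspaces span $D^{d+1} = V_p \oplus H$, so their directions span $H$.
Thus $d$ of the directions are linearly independent, and $V_p$ is a joint.

Finally, we check that $2k < d$ when $d \geq 17$.
This is clear if $k = 8$.
If $k \geq 9$, then the minimality of $k$ in \eqref{defk} gives $4d > 3(3/2)^{k-1} > 8k$.
\end{proof}

\begin{rmks}
\begin{enumerate}
\item By theorem 1.3 of \cite{TYZ22}, for $d \geq 17$ the ring $D$ necessarily has infinite dimension over its center.
\item For $d \geq 17$, no proof of theorem \ref{classical} can rely only on properties that are shared by vector spaces over all division rings.
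In particular, the modular law and Desargues' theorem do not suffice.
\item The assumption of characteristic zero enters through the Hermitian metrics of section \ref{secmetric}.
The arguments of sections \ref{sectorsion} to \ref{secembed} apply over any ground field, to any geometry for which the conclusion of proposition \ref{relations} holds after the enlargement made in the proof of proposition \ref{oneembed}.
\end{enumerate}
\end{rmks}

\end{document}
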